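# Exact localization properties of tight-binding electronic models on the Apollonian network

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tight-binding Hamiltonians on the Apollonian network whose hoppings and on-site energies are arbitrary functions of the node degrees. Numerical work suggested that the uniform model is dominated by extended states, and that degree-dependent hopping drives a localization transition. We prove that all these models are dynamically localized, with bounds independent of the couplings and of the network size. An electron is found outside the triangle lying $k$ generations above its starting region with probability at most $1.87\,[(1+\sqrt6)/5]^k$, at every time. After averaging over starting sites the rate is $2/3$. The uniform model attains both rates. The reported extended character of the degenerate levels depends on the basis. At $E=0$, a random orthonormal basis has participation ratios asymptotic to $64N/291$, while another has mean participation ratio at most $33/2$ for every network size $N$.

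## I. Introduction

Substrates without translation invariance can confine a quantum particle by geometry alone. The Apollonian network (AN) [1] is a natural place to examine this effect, since it is scale free and small world but is built by a deterministic rule. Andrade and Miranda [2] found that its adjacency spectrum splits into three classes, one of them very highly degenerate.

Cardoso, Andrade and Souza [3] computed the eigenstates up to the ninth generation. From the growth of the participation ratio they concluded that extended states dominate the uniform model. For hoppings decaying with a power $\beta$ of the node degrees, they reported an extended–localized transition at $\beta=3$. Xu, Li and Liu [4], on the other hand, observed large return probabilities on small networks. Serva [5] later obtained the exact eigenvalues of a regularized AN for the particular hopping $1/\sqrt{k_ik_j}$, where $k_i$ is the degree. Recent numerical studies address disorder [6] and magnetic flux [7]. Reference [6] notes compact eigenstates at $E=0$ and announces a separate study of them. We know of no earlier bound on transport that is uniform in the size of the network.

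Here we obtain such a bound, with the optimal rate, for all degree-dependent models at once. It rests on a decomposition of the Hilbert space that does not depend on the couplings. The same decomposition proves the degeneracy scheme of Ref. [2] and gives exact values for the participation ratio.

Two ingredients are known from analysis on fractals. Eigenfunctions that decouple from the boundary of a cell, and the pure point spectrum they can produce, appear in Refs. [8–10]. The matrices $A_a$ below are those of the energy measure on the Sierpinski gasket [11], whose moments were computed in Ref. [12]. All the facts we need about them are derived here.

Section II defines the models and Section III treats their spectrum. Section IV contains the localization results, and Section V concludes.

## II. Tight-binding models on the AN

The network $AN_0$ is a triangle. To obtain $AN_n$, one inserts a site in each bounded face of $AN_{n-1}$ and joins it to the three vertices of that face. There are $N=(3^n+5)/2$ sites.

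A *cell of level $k$*, with $1\le k\le n$, is the set of $(3^k-1)/2$ sites strictly inside a bounded face of $AN_{n-k}$. The vertices of the face are its *corners*. They do not belong to the cell, and they are its only neighbors. The center of the cell is a site of *level* $k$, with degree $3\cdot2^{k-1}$. The three outer sites are assigned level $n+1$.

A cell $T$ of level $k+1$, with corners $1,2,3$, consists of its center $0$ and three *children* $T_1,T_2,T_3$ of level $k$. The corners of $T_a$ are the site $0$, called its *apex*, and the two corners of $T$ other than $a$.

Writing $\ell_i$ for the level of site $i$, we consider

$$
H=\sum_i \epsilon(\ell_i)\,|i\rangle\langle i|+\sum_{i\sim j}V(\ell_i,\ell_j)\,|i\rangle\langle j| , \tag{1}
$$

where the second sum runs over ordered pairs of neighbors. The functions $\epsilon$ and $V$ are real, and $V$ is symmetric. The uniform model has $\epsilon=0$ and $V=1$. The non-uniform model of Ref. [3] has $\epsilon=0$ and $V=[(k_i+k_j)/2]^{-\beta}$.

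The participation ratio of a normalized state is $\xi(\psi)=1/\sum_i|\psi_i|^4$. Within a degenerate level it depends on the chosen eigenvectors. We therefore also use the escape probability

$$
P_T(\psi,t)=\sum_{i\notin T}|\langle i|e^{-iHt}|\psi\rangle|^2 ,
$$

which involves no such choice.

Let $W_T$ be the plane of real functions on the corners of $T$ with zero sum. Put

$$
e_1=(2,-1,-1)/\sqrt6,\qquad o_1=(0,1,-1)/\sqrt2,
$$

and define $e_a,o_a$ cyclically. Each pair is an orthonormal basis of $W_T$, and

$$
\sum_a e_a=\sum_a o_a=0,\qquad \sum_a e_ae_a^t=\sum_a o_ao_a^t=\tfrac32\,\mathbb 1 . \tag{2}
$$

In a child $T_a$, we write $e,o$ for the corresponding basis attached to its apex, with $o$ equal to $o_a$ on the two shared corners.

## III. Spectrum properties

### A. A decomposition common to all models

**Lemma 1.** There are spaces $S_k$ and $F_k$, of dimensions $2^{k-1}$ and $2^{k-1}-1$, and for each cell $T$ of level $k$ an orthogonal decomposition

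$$
\ell^2(T)=\mathcal K(T)\oplus\mathcal D(T),\qquad \mathcal K(T)=S_k\oplus(F_k\otimes W_T),
$$

all independent of $\epsilon$ and $V$, with the following properties.

1. The restriction of $H$ to $T$ preserves both summands. On $\mathcal K(T)$ it acts as $h_k\oplus(g_k\otimes\mathbb 1)$, where the matrices $h_k,g_k$ are the same for all cells of level $k$.
2. For a corner $a$, the part of $H|a\rangle$ in $T$ is $\sigma\oplus(\phi\otimes e_a)$. The vectors $\sigma\in S_k$ and $\phi\in F_k$ depend only on $k$ and $\ell_a$.

In particular, $\mathcal D(T)$ is invariant under the full Hamiltonian.

*Proof.* For $k=1$, take $S_1=\ell^2(T)$ and $F_1=\mathcal D(T)=0$. Now let $T$ have level $k+1$.

The copies of $S_k$ in the three children form $S_k\otimes\mathbb R^3$. Here $\mathbb R^3=\mathbb R\iota\oplus W_T$, with $\iota=(1,1,1)/\sqrt3$. The remaining parts of the $\mathcal K(T_a)$ form $F_k\otimes Y$, where $Y=\bigoplus_aW_{T_a}$.

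For a function $f$ on $\{0,1,2,3\}$, define $\nabla f\in Y$ by restricting $f$ to the corners of each child and subtracting the mean. Extend $f\in W_T$ by $f(0)=0$, and set

$$
\eta=\nabla\delta_0/\sqrt2=(e,e,e)/\sqrt3,\qquad Jf=\sqrt{3/5}\;\nabla f .
$$

The $a$-th components of $\nabla e_a$ and $\nabla o_a$ are $e/3$ and $o$. Thus the $a$-th component of $Jf$ is $A_af$, where

$$
A_ae_a=e/\sqrt{15},\qquad A_ao_a=\sqrt{3/5}\;o . \tag{3}
$$

By (2), $J$ is an isometry with range orthogonal to $\eta$. Let $Z_T$ be the three-dimensional orthogonal complement of $\mathbb R\eta\oplus JW_T$ in $Y$. Define

$$
\begin{aligned}
S_{k+1}&=\mathbb R|0\rangle\oplus(S_k\otimes\iota)\oplus(F_k\otimes\eta),\\
F_{k+1}\otimes W_T&=(S_k\otimes W_T)\oplus(F_k\otimes JW_T),\\
\mathcal D(T)&=(F_k\otimes Z_T)\oplus\textstyle\bigoplus_a\mathcal D(T_a).
\end{aligned} \tag{4}
$$

In particular $F_{k+1}=S_k\oplus F_k$, and the dimensions are as stated.

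By property 2 for the children, the center couples only to $\sqrt3(\sigma\otimes\iota+\phi\otimes\eta)$, which lies in $S_{k+1}$. This proves property 1, with

$$
g_{k+1}=h_k\oplus g_k,\qquad
h_{k+1}=\begin{pmatrix}\epsilon(k+1)&\sqrt3\,(\sigma,\phi)^t\\ \sqrt3\,(\sigma,\phi)&g_{k+1}\end{pmatrix}. \tag{5}
$$

On $F_k\otimes Z_T$, the Hamiltonian acts as $g_k\otimes\mathbb 1$.

A corner $a$ touches the center and the two children other than $T_a$. With $\sigma,\phi$ now taken for the level $\ell_a$, its coupling vector is

$$
V(k+1,\ell_a)|0\rangle+\sigma\otimes(\sqrt3\,\iota-\delta_a)+\phi\otimes\sqrt{3/2}\,\nabla\delta_a .
$$

Insert $\delta_a=\iota/\sqrt3+\sqrt{2/3}\,e_a$ and use $\nabla(\delta_1+\delta_2+\delta_3)=-\nabla\delta_0$. This gives property 2, with

$$
\sigma'=\Big(V(k+1,\ell_a),\ \tfrac{2}{\sqrt3}\sigma,\ -\tfrac1{\sqrt3}\phi\Big),\qquad
\phi'=\Big(-\sqrt{\tfrac23}\,\sigma,\ \sqrt{\tfrac53}\,\phi\Big). \tag{6}
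$$

∎

### B. The three classes

Apply Lemma 1 to the cell $T$ of level $n$. The outer sites span $\mathbb R\iota\oplus W_T$. By (2), the first summand couples only to $S_n$ and the second only to $F_n\otimes W_T$. Hence $H$ splits into three classes.

- The class $C_1$ is $h_n$ bordered by one row and column. It has $2^{n-1}+1$ states.
- The class $C_2$ consists of two copies of $g_n$, each bordered in the same way. It has $2^n$ states.
- The class $C_3$ is the sum of the spaces $F_k\otimes Z_{T'}$ over the cells $T'$ of level $k+1\le n$.

By (5), $g_k$ is the direct sum of $h_1,\dots,h_{k-1}$. Fix an orthonormal eigenbasis of each $h_j$. An eigenvector $\chi$ of $h_j$, with $j\le n-2$, generates a *flat band*: the sum of the spaces $\chi\otimes Z_{T'}$ over all cells of level at least $j+2$. Its dimension is

$$
\sum_{k=j+1}^{n-1}3^{n-k}=\frac{3^{n-j}-3}{2}. \tag{7}
$$

There are $2^{j-1}$ bands for each $j$. With $q=j+2$, these are the numbers in the scheme of Refs. [2,3]. They hold for every model (1). In the uniform model the band energies are also distinct.

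**Lemma 2.** In the uniform model, the matrices $h_1,h_2,\dots$ have simple and pairwise disjoint spectra.

*Proof.* The coupling vectors $\sigma_k,\phi_k$ now depend only on $k$. We show by induction that $g_{k+1}$ has simple spectrum and that $(\sigma_k,\phi_k)$ overlaps each of its eigenvectors. This is clear for $k=1$. Assume it up to $k$, and put

$$
m_k=\langle\sigma_k,(E-h_k)^{-1}\sigma_k\rangle,\qquad m_k'=\langle\phi_k,(E-g_k)^{-1}\phi_k\rangle,
$$

$$
D_k=E-3m_k-3m_k',\qquad u_k=1+2m_k-m'_k .
$$

The eigenvalues of the bordered matrix $h_{k+1}$ strictly interlace those of $g_{k+1}$, and they are the zeros of $D_k$. So $g_{k+2}$ has simple spectrum.

By (6), $\phi_{k+1}$ overlaps every eigenvector of $g_{k+1}$. The eigenvector of $h_{k+1}$ with first entry $1$ has overlap $u_k(E)$ with $\sigma_{k+1}$. It remains to show that $D_k$ and $u_k$ have no common real zero.

Block inversion in (5) and (6) gives

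$$
m_{k+1}=\frac{4m_k+m_k'}3+\frac{u_k^2}{D_k},\qquad m'_{k+1}=\frac{2m_k+5m_k'}3 .
$$

Therefore

$$
D_{k+1}=2D_k-E-\frac{3u_k^2}{D_k},\qquad u_{k+1}=u_k+\frac{2u_k^2}{D_k}, \tag{8}
$$

starting from $D_0=E$ and $u_0=1$.

Suppose $D_k=u_k=0$ at some $E$. By interlacing, $D_0,\dots,D_{k-1}$ are finite and nonzero there. Let $i\ge1$ be the first index with $u_i=0$. Then $D_{i-1}=-2u_{i-1}$ and $D_i=\frac54D_{i-1}-E$. From step $i$ onward $D-E$ doubles, so $D_i=(1-2^{i-k})E$. Hence

$$
D_{i-1}=\tfrac45wE,\qquad u_{i-1}=-\tfrac25wE,\qquad w=2-2^{i-k}\in[1,2).
$$

If $i=1$, this requires $w=5/4$, which is not of the stated form. If $i\ge2$, Eq. (8) shows that the real number $z=u_{i-2}^2/(ED_{i-2})$ satisfies

$$
\tfrac52z^2+\big(\tfrac65w-\tfrac12\big)z+\tfrac4{25}w^2=0 .
$$

The discriminant $(\frac65w-\frac12)^2-\frac85w^2$ is negative for $w\ge1$, a contradiction. ∎

The same interlacing shows that the $C_1$ eigenvalues are distinct from one another. The $C_2$ eigenvalues come in distinct pairs and avoid all band energies. We do not exclude an accidental coincidence between a $C_1$ eigenvalue and one of another class, which does occur for $n=1$. The first bands lie at $E=0$ for $j=1$, and at $E=\pm\sqrt3$ for $j=2$.

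## IV. Results

### A. Symmetry properties

The construction (4) singles out no corner. Hence $S_k$ consists of functions invariant under all permutations of the corners, while $F_k\otimes W_T$ transforms like $W_T$. It follows that $C_1$ states are fully symmetric. States in $C_2$ and $C_3$ have zero sum and vanish at the central site, as observed in Ref. [3].

Let $\chi$ be a normalized eigenvector of $h_j$, and let $\chi_U$ be its copy in a cell $U$ of level $j$. By (4), the states in its band are

$$
\psi=\sum_U f(U)\,\chi_U,\qquad f\in\mathcal Z_m,\qquad m=n-j. \tag{9}
$$

The space $\mathcal Z_m\subset\mathbb R^{3^m}$ depends only on $m$. Each $f$ in it sums to zero over any three cells with a common parent.

We also need the projector $\Pi_\chi$ onto the band. Fix a level $k>j$. Each summand $\chi\otimes Z_{T'}$ of the band lies either in one space $\mathcal D(T)$ or in $\bigoplus_T\chi\otimes W_T$, where $T$ runs over cells of level $k$. So $\Pi_\chi$ preserves each $\mathcal D(T)$ and preserves $\bigoplus_T\chi\otimes W_T$. It annihilates the rest of each $\mathcal K(T)$.

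Write the compression of $\Pi_\chi$ to $\chi\otimes W_T$ as $\mathbb 1-G_T$. A vector $y\in W_{T_a}$ has three orthogonal components:

- the one along $\eta$ has squared norm $\langle e,y\rangle^2/3$ and is orthogonal to the band;
- the one in $JW_T$ is $JA_a^ty$;
- the one in $Z_T$ belongs to the band.

Therefore

$$
G_{T_a}=\tfrac13ee^t+A_aG_TA_a^t, \tag{10}
$$

with $G=\mathbb 1$ at level $n$. By (3), every cell below level $n$ satisfies

$$
\tfrac13ee^t\le G_T\le\tfrac35\,\mathbb 1 . \tag{11}
$$

### B. Localization properties

Define

$$
\theta=\frac{1+\sqrt6}5\approx0.690,\qquad \lambda=\frac{2+3\sqrt6}5<1.87 .
$$

**Theorem 1.** Let $H$ be any Hamiltonian (1), and let $T$ be a cell of level $k$.

(a) If $\psi$ is normalized and supported in a cell of level $l$ contained in $T$, then

$$
\sup_tP_T(\psi,t)\le\lambda\,\theta^{\,k-l}.
$$

(b) The average over starting sites obeys

$$
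\frac1{|T|}\sum_{x\in T}\sup_tP_T(\delta_x,t)\le\frac{3\cdot2^k-4}{3^k-1}\le3\Big(\frac23\Big)^k .
$$

(c) Both rates are attained in the uniform model. Fix $k\ge2$, let $n\to\infty$, and denote the infinite-time average by $\overline P_T$. For every $T$,

$$
\frac1{|T|}\sum_{x\in T}\overline P_T(\delta_x)\ge\frac2{15}\,\frac{2^k-2}{3^k-1}-o(1).
$$

For a suitable $T$ and a site $x\in T$ of level $1$, one has $\overline P_T(\delta_x)\ge\theta^{k-1}/15-o(1)$.

*Proof.* The component of $\psi$ in $\mathcal D(T)$ never leaves $T$. Hence $P_T$ is at most the squared norm of the component in $\mathcal K(T)$. Summing this bound over the states $\delta_x$ gives $\dim\mathcal K(T)=3\cdot2^{k-1}-2$, which proves (b).

For (a), we follow the $\mathcal K$ component through successive parents. Let $\alpha$ be the squared norm of its part in $S$. Regard its part in $F\otimes W$ as a linear map $X:W\to F$, and put $B(y)=\|Xy\|^2$. Passing from a child $T_a$ to its parent, Eqs. (3) and (4) give

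$$
\alpha'=\frac{\alpha+B(e)}3,\qquad B'(e_a)=\frac{2\alpha}3+\frac{B(e)}{15},\qquad B'(o_a)=\frac35B(o). \tag{12}
$$

The quantity $\Phi=\lambda\alpha+B(e)+B(o)$ does not depend on the orthonormal basis of $W$. Our constants satisfy $(\lambda+2)/3=\theta\lambda$ and $\lambda/3+1/15=\theta$. Thus

$$
\Phi'=\theta\,[\lambda\alpha+B(e)]+\tfrac35B(o)\le\theta\,\Phi .
$$

Initially $\Phi\le\lambda$, and $\Phi$ always dominates the squared norm of the $\mathcal K$ component. This proves (a).

For (c), note that $\overline P_T(\psi)$ is the sum, over distinct energies, of the weight outside $T$ of the spectral projections of $\psi$. We keep only the eigenvalues of $g_k$. Expand $X=\sum_\chi\chi\otimes y_\chi$ in its eigenvectors.

The vector $\Pi_\chi(\chi\otimes y)$ has squared norm $\langle y,(\mathbb 1-G_T)y\rangle$. Its part inside $T$ is $\chi\otimes(\mathbb 1-G_T)y$. By (11), its weight outside $T$ is

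$$
\langle y,G_T(\mathbb 1-G_T)y\rangle\ge\tfrac2{15}\langle e,y\rangle^2 .
$$

The other components of $\psi$ contribute nothing to $\Pi_\chi\psi$ outside $T$.

By Lemma 2, each of these spectral projectors equals $\Pi_\chi$, apart from a possible $C_1$ state. The total weight of $\psi$ in $C_1$ is at most $\lambda\theta^{n-k}$, by the proof of (a). Consequently

$$
\overline P_T(\psi)\ge\tfrac2{15}B(e)-o(1).
$$

The sum of $B(e)$ over the states $\delta_x$, $x\in T$, is $\dim F_k=2^{k-1}-1$. This gives the first claim.

For the second claim, choose nested cells of levels $1,\dots,k+1$ that all share two corners. The vector $e_a$ of one step in (12) is then the vector $e$ of the next. So $(\alpha,B(e))$ evolves from $(1,0)$ under the matrix

$$
\begin{pmatrix}1/3&1/3\\2/3&1/15\end{pmatrix},
$$

whose eigenvalues are $\theta$ and $\bar\theta=(1-\sqrt6)/5$. At level $k\ge2$,

$$
B(e)=\frac5{3\sqrt6}\,\big(\theta^{k-1}-\bar\theta^{k-1}\big)\ge\tfrac12\theta^{k-1}.
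$$

∎

The theorem and its proof have three consequences for every model (1).

*Bounded displacement.* The center of each child is adjacent to the center of its parent. Two sites in a cell of level $k$ are therefore at graph distance less than $2k$. The codimension of $\bigoplus_T\mathcal D(T)$, taken over the cells of level $k$, is

$$
3^{n-k}(3\cdot2^{k-1}-2)+\frac{3^{n-k}+5}2\le4\Big(\frac23\Big)^kN. \tag{13}
$$

Averaged over all starting sites, the probability of being found beyond distance $2k$ is thus at most $4(2/3)^k$. Every moment of the displacement, averaged in this way, is bounded uniformly in $t$, $n$ and the couplings.

*Compact eigenstates.* Choose eigenvectors within each $F_k\otimes Z_T$ and within $C_1$ and $C_2$. By (13), for every $k$, all but a fraction $4(2/3)^k$ of this eigenbasis is supported in single cells of level $k$.

*The infinite network.* Take an infinite sequence of cells, each a child of the next, such that every corner belongs to a later cell. Their union has finite degrees. By the proof of (a), the spaces $\mathcal D(T)$ of these cells have dense union. Hence $H$ has a complete orthonormal set of finitely supported eigenvectors. It is therefore essentially self-adjoint on finitely supported functions, with pure point spectrum.

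### C. Participation ratio

We now explain why the degenerate levels can nevertheless appear extended. The copies $\chi_U$ in (9) have disjoint supports, so

$$
\xi(\psi)=\xi(\chi)\,\xi(f).
$$

For a given band, the first factor is independent of $n$. The second is independent of the Hamiltonian.

**Theorem 2.** Let $m\ge2$ and $M=3^m$, and consider real unit vectors $f\in\mathcal Z_m$.

(a) The maximum of $\xi(f)$ is $2M/3$.

(b) For a Haar-random orthonormal basis, $\xi(f)/M\to32/97$ in probability as $m\to\infty$, uniformly over the basis vectors.

(c) There is an orthonormal basis whose mean value of $\xi(f)$ is at most $33/2$.

*Proof.* Three real numbers with zero sum satisfy $\sum y_a^4=\frac12\big(\sum y_a^2\big)^2$. Let $y_T\in W_T$ be the values of $f$ on the children of a cell $T$ of level $j+1$. Then

$$
\sum_Uf(U)^4=\tfrac12\sum_T|y_T|^4 . \tag{14}
$$

(a) There are $M/3$ such cells, so Cauchy–Schwarz gives $\xi(f)\le2M/3$. By (2) and (3), the vector $(o,o,o)$ belongs to each $Z_T$. Placing it with equal weight in every cell of level $j+2$ gives equality.

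(b) The diagonal element of the projector onto $\mathcal Z_m$ at $U=T_a$ is

$$
p_U=\tfrac23\big(1-\langle e_a,G_Te_a\rangle\big).
$$

In the basis $(e_a,o_a)$, write

$$
G_T=\begin{pmatrix}\frac14+\frac\tau2+\mu&\nu\\ \nu&\frac14+\frac\tau2-\mu\end{pmatrix},\qquad r=\mu^2+\nu^2 .
$$

Then $p_U=\frac12-\frac\tau3-\frac{2\mu}3$, and (10) reads

$$
\tau'=\frac\tau3-\frac{8\mu}{15},\qquad \mu'=\frac1{10}-\frac{2\tau}{15}+\frac\mu3,\qquad \nu'=\frac\nu5 .
$$

Changing $a$ leaves $\tau$ fixed and rotates $(\mu,\nu)$ by a multiple of $2\pi/3$. Over the three children, $\mu$ therefore averages to $0$, while $\mu^2$ and $\nu^2$ average to $r/2$. The averages over all cells of one level obey

$$
\begin{aligned}
\langle\tau\rangle'&=\tfrac13\langle\tau\rangle,\\
\langle\tau^2\rangle'&=\tfrac19\langle\tau^2\rangle+\tfrac{32}{225}\langle r\rangle,\\
\langle r\rangle'&=\tfrac1{100}-\tfrac2{75}\langle\tau\rangle+\tfrac4{225}\langle\tau^2\rangle+\tfrac{17}{225}\langle r\rangle .
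\end{aligned}
$$

The linear part has eigenvalues $1/3$, $11/75$ and $1/25$. The averages thus converge to the fixed point $\langle\tau\rangle=0$, $\langle\tau^2\rangle=1/576$, $\langle r\rangle=25/2304$. Hence

$$
\langle p^2\rangle\to\frac14+\frac19\cdot\frac1{576}+\frac29\cdot\frac{25}{2304}=\frac{97}{384}.
$$

A uniform unit vector in $\mathcal Z_m$, whose dimension is $d=(M-3)/2$, has

$$
\mathbb E\sum_Uf(U)^4=\frac{3\sum_Up_U^2}{d(d+2)}=\frac{97+o(1)}{32\,M}. \tag{15}
$$

By Lévy's inequality [13], a 1-Lipschitz function on this sphere differs from its median by more than $s$ with probability at most $2e^{-(d-2)s^2/2}$. Apply this to $\|f\|_4$. Its median equals the fourth root of (15) up to $O(M^{-1/2})$. Now take $s=M^{-1/3}=o(M^{-1/4})$. Each vector of a Haar basis is uniformly distributed, so a union bound over the $d$ vectors proves (b).

(c) Choose an orthonormal basis of every $Z_T$. The cells of level $j+1+i$, for $1\le i\le m-1$, provide $3^{m-i}$ vectors. If $\vartheta_a$ is the angle between $y$ and $e_a$, Eq. (3) gives $|A_ay|^2=|y|^2\big(\frac13-\frac4{15}\cos2\vartheta_a\big)$. Therefore

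$$
\sum_a|A_ay|^4=\tfrac{11}{25}|y|^4 .
$$

The three components of a unit vector in $Z_T$ satisfy $\sum_a|y_a|^4\ge1/3$. Descending $i-1$ further levels and using (14), we find $\xi(f)\le6(25/11)^{i-1}$. This bound increases with $i$, so the mean is at most

$$
\sum_{i\ge1}\frac2{3^i}\cdot6\Big(\frac{25}{11}\Big)^{i-1}=\frac{33}2 .
$$

∎

In the uniform model, the band $E=0$ has $\xi(\chi)=1$ and $M\simeq2N/3$. For $E=\pm\sqrt3$, the state $\chi$ has amplitude $1/\sqrt2$ at the center and $\pm1/\sqrt6$ at three other sites. Hence $\xi(\chi)=3$, with $M\simeq2N/9$. The results are as follows.

| Band | Largest $\xi/N$, $n\to\infty$ | $\xi/N$ in a random basis, $n\to\infty$ | Mean $\xi$ in the basis (c) |
|---|---|---|---|
| $E=0$ | $4/9$ | $64/291$ | $\le33/2$ |
| $E=\pm\sqrt3$ | $4/9$ | $64/291$ | $\le99/2$ |

A generic basis thus gives $\xi\propto N$, in line with the scaling found in Ref. [3]. The same levels also admit a basis with bounded mean $\xi$. The exponents measured within these levels describe the basis returned by the diagonalization, and they do not imply transport.

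### D. Localization properties of the non-uniform model

For every real $\beta$, the model with $V=[(k_i+k_j)/2]^{-\beta}$ has the form (1). The three classes and the band dimensions (7) survive, although energies of different bands may coincide. The bands with $j\le j_0$ contain a limiting fraction $1-(2/3)^{j_0}$ of all states.

In each band, $\beta$ changes only the energy and the finite pattern $\chi$. Theorem 2, the bounds (a) and (b) of Theorem 1, and the pure point spectrum all hold unchanged. There is consequently no transition to a conducting phase at $\beta=3$, or at any other value. The exponents of $\xi$ attainable within a band are also independent of $\beta$.

The proof of Theorem 1(a) and (b) uses only matrix elements of $H$ with at least one index in $T$. These bounds therefore tolerate arbitrary disorder outside $T$. Since $\mathcal D(T)$ does not depend on the couplings, they also hold when $\epsilon$ and $V$ vary in time.

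## V. Conclusions

Every tight-binding model on the Apollonian network with degree-dependent couplings is dynamically localized. The escape probability decays with the number of generations at the rate $(1+\sqrt6)/5$ in the worst case and $2/3$ on average. Neither rate can be improved. This replaces the extended-state picture of the uniform model and rules out a conducting phase in the non-uniform one. Participation ratios proportional to $N$ arise from superposing compact degenerate states, and their generic value is given exactly by Theorem 2.

Two questions of Ref. [3] are not answered here. We have not determined the scaling of individual $C_1$ and $C_2$ states. Some of them may be extended, but together they number only $3\cdot2^{n-1}+1=O(N^{0.631})$. We also make no claim about independent random energies on all sites, which break the decomposition (4).
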